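\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{question}{Question}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\bZ}{\overline Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\un}{\mathfrak u}

\begin{document}

\title{Isospectral simply-connected normal homogeneous spaces\\ of least dimension}
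\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We find all isospectral pairs of simply-connected normal homogeneous spaces of dimension at most seven.
In dimensions at most six, isospectral spaces are isometric. In dimension seven there is exactly one
non-isometric pair up to scale, and in each higher dimension there are uncountably many.
The main tool is the reduction of eigenvalue multiplicities modulo two.
\end{abstract}

\tableofcontents

\section{Introduction}

Two closed Riemannian manifolds are isospectral if their Laplacians on functions have the same eigenvalues
with the same multiplicities. Once a class of manifolds is known to contain non-isometric isospectral pairs,
one wants to know the dimension in which they first appear. For flat tori, Milnor's pair has dimension
sixteen \cite{Milnor}, and Schiemann proved that the least dimension is four \cite{Schiemann}.

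Here we consider simply-connected {\bf normal homogeneous spaces}, that is, simply-connected quotients
$G/H$ of a compact connected Lie group $G$ with a bi-invariant metric. The first simply-connected closed
isospectral manifolds are due to Schueth \cite{Schueth1}, who also found left-invariant examples on Lie
groups \cite{Schueth2}. The first normal homogeneous ones came from Sutton's extension of Sunada's method,
applied to subgroups constructed by Larsen and Pink \cite{LP}.

\begin{theorem}[Sutton, \cite{Sutton}]
For infinitely many $n$ there are connected semisimple subgroups $H_1,H_2\le\SU(n)$ such that the normal
homogeneous spaces $\SU(n)/H_1$ and $\SU(n)/H_2$ are isospectral and not locally isometric.
\end{theorem}

\noindent
Sutton estimates the dimension of his smallest example at about $10^{10}$. Much smaller ones were found later.

\begin{theorem}[An--Yu--Yu, \cite{AYY}]
For $n\ge1$, the normal homogeneous quotients of $\SU(4n+2)$ by suitably embedded copies of $\U(2n+1)$ and
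$\Sp(n)\times\SO(2n+2)$ are isospectral and not homotopy equivalent.
\end{theorem}

\noindent
For $n=1$ the dimension is $26$, the smallest we have found in the literature. Yu has since classified
connected subgroups with equal dimension data \cite{Yu1} and proved finiteness theorems for isospectral
normal homogeneous quotients of a fixed group \cite{Yu2}. These results leave the following open.

\begin{question}
What is the least dimension of a pair of isospectral, non-isometric, simply-connected normal homogeneous
spaces, and which pairs occur in that dimension?
\end{question}

\begin{mainresult}[Theorem \ref{Thm:Main}]
Among simply-connected normal homogeneous spaces of dimension $n$, the number of isospectral, non-isometric
pairs, counted up to isometry and common rescaling, is zero for $n\le6$, one for $n=7$, and uncountable for
$n\ge8$. The pair in dimension seven is
\[
\U(3)/T^2,\qquad (\SU(2)\times\SO(4))/T^2,
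\]
with the tori and metrics of Section~\ref{Sec:Examples}. Its members are neither locally isometric nor
homotopy equivalent.
\end{mainresult}

The two spaces of a pair may be quotients of different groups. These groups may have centers and may carry
any bi-invariant metrics. Thus in dimension seven we must compare infinitely many manifolds, with up to four
real parameters on each, and this rigidity statement is the bulk of the paper. A few of the comparisons are
known. Normal homogeneous quotients of $\SU(3)$ by circles are distinguished by their spectra (see the
footnote on Aloff--Wallach spaces in \cite{Sutton}). So are homogeneous metrics on $S^3$ \cite{Lauret} and,
more generally, on the compact rank one symmetric spaces \cite{BLP}. As in \cite{Lauret,BLP}, we use volume,
scalar curvature and the first eigenvalue. Our additional tool is parity. On a homogeneous torus bundle the
nonzero Fourier modes come in conjugate pairs, so the spectrum modulo two is that of the base. This nearly
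determines the base, whose spectrum can then be subtracted.

The groups $\U(3)$ and $\SU(2)\times\SO(4)$ are the isotropy groups in the smallest example of \cite{AYY},
whereas here they act transitively. The identity that makes our examples isospectral is modelled on the
determinant factorization in that paper; compare also \cite{CK}.

Section~\ref{Sec:Parity} develops the parity method and Section~\ref{Sec:Examples} constructs the examples.
In Section~\ref{Sec:List} we list the spaces to be compared. We treat dimension seven in
Section~\ref{Sec:Seven} and the lower dimensions in Section~\ref{Sec:Six}.

\medskip
\noindent{\bf Notation.}
\begin{enumerate}
\item A {\bf normal space} is a simply-connected normal homogeneous space.
\item $Z=Z_M=\sum q^\lambda$ is the sum over the eigenvalues of $M$, repeated according to multiplicity.
Dots at the end of a series stand for terms of larger exponent.
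\item $\lambda_1$ is the least positive eigenvalue, $n_1$ is its multiplicity, and $\mu$ is the least
positive eigenvalue of odd multiplicity.
\item $\Cas(V)$ is the Casimir eigenvalue of an irreducible representation $V$. For a normal homogeneous
space, $Z_{G/H}=\sum_V\dim V\dim V^H\,q^{\Cas(V)}$.
\item $\tau_j=j(j+1)/2$. When two spaces are compared, the data of the second are primed.
\end{enumerate}

\section{The Parity Method}\label{Sec:Parity}

\subsection{Series Modulo Two}

All our series have nonnegative real exponents, with finitely many in each bounded interval. Let $\bZ$ be the
reduction of $Z$ modulo two. The series over $\mathbb F_2$ with constant term $1$ form a group. It contains
\[
\psi_a=\sum_{j\ge0}q^{a\tau_j}=1+q^a+q^{3a}+q^{6a}+\cdots\qquad(a>0),
\]
and $\psi_a^2=\psi_{2a}$.

\begin{lemma}\label{Lem:Factor}
Every element $f$ of this group equals $\prod_{s\in\cS}\psi_s$ for a unique set
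$\cS=\cS(f)\subset(0,\infty)$ having finitely many elements in each bounded interval. Moreover:
\begin{enumerate}
\item If $f=\psi_{a_1}\cdots\psi_{a_k}$, then $|\cS|\le k$ and the sum of the elements of $\cS$ is $\sum a_i$.
\item The product $\psi_a\psi_b$ determines $(a,b)$ up to order. It equals
$\psi_{a_1}\psi_{a_2}\psi_{a_3}$ exactly when $(a_1,a_2,a_3)$ is $(a/2,a/2,b)$ or $(a,b/2,b/2)$ up to order.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f=1+q^s+\cdots$, then $s$ must be the least element of $\cS$. Divide by $\psi_s$ and repeat. The exponents
stay in the additive semigroup generated by those of $f$, so the process converges. The remaining assertions
follow by repeatedly replacing $\psi_s^2$ with $\psi_{2s}$.
\end{proof}

For a manifold we write $\cS=\cS(\bZ)$, so that $\mu=\min\cS$. We will also meet the series
\[
\sigma_a=\sum_{\substack{j\ge0\\ j\equiv0,1\ (4)}}q^{aj(j+3)/4}=1+q^a+q^{7a}+q^{10a}+\cdots,
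\qquad
\omega_{a,b}=\sum_{0\le j\le2k}q^{a\tau_k+b\tau_j}.
\]

\begin{lemma}\label{Lem:Large}
For all $a,b>0$, the series $\sigma_a$, $\sigma_a\psi_b$ and $\omega_{4a,a}$ have $|\cS|\ge4$, and
$\omega_{a,b}$ has $|\cS|\ge3$.
\end{lemma}

\begin{proof}
Direct multiplication gives $\sigma_1=\psi_1\psi_3\psi_4\psi_5\psi_6\psi_8+O(q^9)$. Multiplying by $\psi_b$
removes from $\cS$ only an unbroken string $b,2b,4b,\dots$ of its elements. As $2\notin\cS(\sigma_1)$, at most
two of $1,3,4,5,6,8$ are removed. Next, $\omega_{4,1}=1+q^4+q^5+q^7+q^{12}+\cdots$, so its set contains
$4,5,7,9$.

Finally, $\omega_{a,b}-\psi_a=q^{a+b}+\cdots$, so the two least elements of $\cS(\omega_{a,b})$ are $a$ and
$a+b$. The difference $\omega_{a,b}-\psi_a\psi_{a+b}$ is the sum of $q^{2a+b}+q^{a+3b}+q^{3a+b}$ and terms of
exponent greater than $3a+b$. If $a\ne2b$, the lower of the first two terms survives. If $a=2b$, the third
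survives. Hence $\cS(\omega_{a,b})$ has a third element.
\end{proof}

\subsection{The Basic Spaces}

We specify a bi-invariant metric on each of the following groups by a {\bf parameter} $a>0$.
Irreducible representations are labelled by the highest weight plus $\rho$, the half-sum of the positive roots.
\[
\begin{array}{llll}
\text{group}&\text{label}&\text{dimension}&\Cas\\ \hline
\SU(2)&N\ge1&N&a(N^2-1)/8\\
\SU(3)&u,v\ge1&uv(u+v)/2&a(u^2+uv+v^2-3)/24\\
\Sp(2)&x>y\ge1&xy(x^2-y^2)/6&a(x^2+y^2-5)/8
\end{array}
\]
We use the Cartan--Helgason theorem and two cases of the classical branching laws (see \cite{GW}). In the
representation $(x,y)$, the vectors fixed by one factor of $\Sp(1)\times\Sp(1)$ form an irreducible module of
dimension $x-y$ for the other. In $(u,v)$, the center of $\U(2)$ has nonzero fixed vectors only if $u\equiv v$
modulo $3$. For $u=v$ these form a sum of irreducible $\SU(2)$-modules of dimensions $1,3,\dots,2u-1$.

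In the next table each listed representation occurs once, except that $(u,v)$ occurs $\min(u,v)$ times for $F$.
\[
\begin{array}{llll}
\text{space}&\text{labels}&Z-1&\bZ\\ \hline
S^2(a)&N\text{ odd}&3q^a+5q^{3a}+\cdots&\psi_a\\
\CP^2(a)&u=v&8q^{3a/8}+27q^a+\cdots&\psi_a\\
F(a)=\SU(3)/T^2&u\equiv v\ (3)&16q^{3a/8}+20q^{3a/4}+\cdots&\psi_a\\
X(a)=\SU(3)/\SO(3)&u,v\text{ odd}&12q^{5a/12}+27q^a+\cdots&\psi_a\\
S^4(a)&x-y=1&5q^a+14q^{5a/2}+\cdots&\sigma_a\\
P(a)=\Sp(2)/\Sp(1)\U(1)&x-y\text{ odd}&5q^a+10q^{3a/2}+\cdots&\psi_a\psi_{4a}\\
R(a)=\Sp(2)/\U(2)&x\text{ even},\ y\text{ odd}&10q^{3a/2}+\cdots&\omega_{4a,a}
\end{array}
\]
To verify the last column, note that $(u,v)$ cancels $(v,u)$ when $u\neq v$, and that $(u,u)$ has dimension
$u^3$. Also, $(x,y)$ has odd dimension exactly when $\{x,y\}=\{2i+1,4j+2\}$, and then
$\Cas=a(\tau_i+4\tau_j)$.

We scale $\CP^3(a)$ to have eigenvalues $aj(j+3)/4$. Their multiplicities are
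$\frac{2j+3}{3}\binom{j+2}{2}^2$, so $n_1=15$ and $\bZ=\sigma_a$. A symmetric quotient $M$ of a simple group
has scalar curvature $\frac12\dim M\cdot\Cas(\mathrm{Ad})$. Hence $S^2(a)$, $\CP^2(a)$ and $X(a)$ have scalar
curvatures $a$, $3a/4$ and $15a/16$.

\subsection{Circle Bundles}\label{Sec:Circle}

Let $B=G/K$ be a normal space with $G$ simply-connected and $K$ of full rank. Let $\chi$ be a nontrivial
character of $K$ with connected kernel, and let $\nu$ be the dominant weight conjugate to $\chi$. By a
{\bf circle bundle} over $B$ we mean $M=G/\ker\chi$, with the metric whose Laplacian is $\Cas+cm^2$ on the
$m$-th Fourier mode along the fibers. Here $c\ge0$, with one exception: we also admit the negative values of
$c$ for which $M$ is a round $S^5$, a round $S^7$, or the product of $S^2$ with a round $S^5$.

Put $\kappa=|\nu|^2+c>0$ and $L=2\langle\nu,\rho\rangle>0$. The projection $M\to B$ is a Riemannian submersion
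with geodesic fibers of length $2\pi/\sqrt\kappa$. The modes $m$ and $-m$ are complex conjugate, so
\begin{equation}\label{Eq:Split}
Z_M=Z_B+2Y,\qquad Y=\sum_{m\ge1}Y_m,\qquad \bZ_M=\bZ_B,
\end{equation}
where $Y_m$ records the $m$-th mode. A representation containing a line on which $K$ acts by $\chi^m$ has
$m\nu$ as a weight. It is therefore either the representation $V_{m\nu}$ of highest weight $m\nu$, or one with
larger Casimir eigenvalue. In $V_{m\nu}$ there is exactly one such line, since the extremal weight $m\chi$ is
orthogonal to the roots of $K$. Thus
\begin{equation}\label{Eq:Bottom}
Y_m=\dim V_{m\nu}\,q^{\ell_m}+\cdots,\qquad \ell_m=\kappa m^2+Lm.
\end{equation}
In particular $Y=dq^{\ell_1}+\cdots$ with $d=\dim V_\nu$, and $n_1(M)$ is $n_1(B)$, $2d$ or $n_1(B)+2d$.
No coefficient of $Y$ equals $1$, because the trivial representation does not contribute to $Y$.

\section{Building the Examples}\label{Sec:Examples}

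Give $G_1=\U(3)$ the inner product $-\tr(AA')$, and give each factor of $G_2=\SU(2)\times\SO(4)$ the inner
product $-\frac12\tr(AA')$. Let $r_x$ be the plane rotation through $x$, and embed $T^2$ in these groups by
\[
\iota_1(x,y)=\diag(e^{ix},e^{iy},e^{-ix}),\qquad
\iota_2(x,y)=\big(\diag(e^{ix},e^{-ix}),\,r_x\oplus r_y\big).
\]
Put $M_i=G_i/\iota_i(T^2)$. Then $M_1$ is an Aloff--Wallach space, which fibers over $\SU(3)/T^2$, while $M_2$
fibers over $S^2\times S^2\times S^2$. For $0<q<1$ let $k_G=\sum_V\dim V\,q^{\Cas(V)}\chi_V$, where $\chi_V$
is the character of $V$. Then $Z_{G/H}$ is the average of $k_G$ over $H$.

\begin{lemma}\label{Lem:Kernel}
We have $k_{G_1}\circ\iota_1=k_{G_2}\circ\iota_2$.
\end{lemma}

\begin{proof}
Write the weights of $\U(3)$ as $(j,l,-k)$. Weyl's character and dimension formulas give, for generic $(x,y)$,
\[
k_{G_1}(\iota_1(x,y))=
\frac{\sum_{j,k,l\in\Z}\frac12(j-l)(j+k)(l+k)\,q^{j^2+k^2+l^2-2}\,e^{i(j+k)x+ily}}
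{2i\sin x\,(2\cos x-2\cos y)}.
\]
Now $(j-l)(j+k)(l+k)=j(k^2-l^2)+k(j^2-l^2)+l(j^2-k^2)$. Interchanging $j$ and $k$ shows that the first two
summands contribute equally and that the third contributes zero. The expression therefore equals
\[
\frac{\sum_j j\,q^{j^2-1}e^{ijx}}{2i\sin x}\cdot
\frac{\sum_{k,l}(k^2-l^2)\,q^{k^2+l^2-1}e^{ikx+ily}}{2\cos x-2\cos y}.
\]
By Weyl's formulas again, these factors are $k_{\SU(2)}$ and $k_{\SO(4)}$ at the two components of
$\iota_2(x,y)$.
\end{proof}

\begin{proposition}\label{Prop:Examples}
$M_1$ and $M_2$ are isospectral normal spaces of dimension seven with integer eigenvalues. In each dimension
$n\ge8$ there are uncountably many pairs of isospectral normal spaces, no two related by rescaling. In all
these pairs the two members are neither homotopy equivalent nor locally isometric.
\end{proposition}

\begin{proof}
Averaging Lemma~\ref{Lem:Kernel} gives $Z_{M_1}=Z_{M_2}$. The circle $x=0$ generates both $\pi_1(G_1)=\Z$ and
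$\pi_1(G_2)=\Z/2$. By the homotopy sequence, $M_1$ and $M_2$ are simply-connected, and their second homotopy
groups have ranks $1$ and $2$.

For $n=8$, embed $T^2$ in $G_i\times\U(1)$ by $(\iota_i(x,y),e^{ix})$. This map is again onto on fundamental
groups, and the second homotopy groups of the quotients have ranks $0$ and $1$. Scale the circle so that
$k_{\U(1)}=\sum_m q^{cm^2}e^{imx}$. By the lemma, both quotients have $Z=\sum_mq^{cm^2}Z_m$ for the same
nonzero series $Z_m$. These have nonnegative coefficients and do not depend on $c$, and $Z_0=Z_{M_1}$. For
large $c$ the eigenvalue $\lambda_1$ is constant while $Z$ strictly decreases with $c$, so these pairs are not
related by rescaling. For $n\ge9$ the same argument applies to the products of $M_i$ with small round spheres
$S^{n-7}$. Finally, locally isometric simply-connected homogeneous spaces would be isometric.
\end{proof}

\section{The Spaces of Dimension Six and Seven}\label{Sec:List}

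The homogeneous spaces of low dimension are well known (see, for instance, \cite{BK}). We need all of their
normal metrics, so we derive the list.

\begin{proposition}\label{Prop:List}
A normal space of dimension seven is isometric to a space of one of the following {\bf types}.
\begin{enumerate}
\item A circle bundle over $S^2(a_1)\times S^2(a_2)\times S^2(a_3)$.
\item A circle bundle over $S^2(a)\times\CP^2(b)$.
\item A circle bundle over $F(a)$.
\item $S^2(a)\times X(b)$.
\item A circle bundle over $P(a)$, with $d=4$.
\item $(\Sp(2)\times\Sp(1))/(\Sp(1)\times\Delta\Sp(1))$, with parameters $a,b$.
\item A circle bundle over $\CP^3(a)$, with $d=4$.
\item A circle bundle over $R(a)$, with $d=5$.
\item The product of $S^4(a)$ and a circle bundle over $S^2(b)$, with $d=2$.
\item $(\SU(3)\times\SU(2))/(\U(1)\cdot\Delta\SU(2))$, with parameters $a,b$.
\item $\Sp(2)/\SU(2)$, with parameter $a$, where $\SU(2)$ is irreducible on $\mathbb C^4$.
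\end{enumerate}
A normal space of dimension six is isometric to one of the following.
\begin{itemize}
\item An {\bf equal rank} space: a round $S^6$, one of $\CP^3(a)$, $P(a)$, $R(a)$, $F(a)$, or the product of
some $S^2(a)$ with $S^4(b)$, $\CP^2(b)$ or $S^2(b)\times S^2(b')$.
\item A {\bf diagonal} space $\SU(2)^3/\Delta\SU(2)$, with parameters $a_1\le a_2\le a_3$.
\item A {\bf toral} space: $\SU(2)^2$, with parameters $a,b$, whose Laplacian is $\Cas+C(m)$ on functions of
weight $m\in\Z^2$ for the right action of the maximal torus. Here $C$ is a positive semidefinite quadratic
form.
\end{itemize}
\end{proposition}

\begin{proof}
As $M$ is simply-connected, the semisimple part of the given group is transitive. So $M=G/H$ with $G$
semisimple, simply-connected and almost effective, and $H$ connected. The connected center of the given group
acts through $N_G(H)/H$ and, after a conjugation, through a fixed maximal torus $T_0$ of that group. On
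functions of weight $m$ for $T_0$, the Laplacian is therefore $\Cas_G+C(m)$ with $C$ positive semidefinite.
It remains to list the pairs $(\g,\h)$ of codimension at most seven which are not direct sums.

If $\g$ is simple, then $\dim\g\le28$, and the classification of maximal subalgebras leaves these possibilities:
\[
\begin{array}{l|l}
\su(2)&0,\ \un(1)\\
\su(3)&\un(2),\ \su(2),\ \so(3),\ \un(1)^2,\ \text{any }\un(1)\\
\spl(2)&\spl(1)^2,\ \spl(1)\oplus\un(1),\ \un(2),\ \text{three copies of }\su(2)\\
\su(4)&\un(3),\ \su(3)
\end{array}
\]
together with $(\su(4),\spl(2))$, $(\g_2,\su(3))$, $(\so(7),\so(6))$, $(\so(7),\g_2)$ and $(\so(8),\so(7))$,
which give round spheres.

If $\g=\bigoplus\g_i$ is not simple, let $\h_i$ be the projection of $\h$ to the simple ideal $\g_i$. Then
\[
\dim\g/\h=\sum\dim\g_i/\h_i+\dim\big(\textstyle\bigoplus\h_i\big)/\h .
\]
Suppose a simple ideal $\mathfrak s$ of $\h$ projects nontrivially to $k\ge2$ factors. It contributes
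$(k-1)\dim\mathfrak s$ to the last term, so $\mathfrak s=\su(2)$ and $k\le3$. Each of these $k$ factors either
equals the image of $\mathfrak s$ or has $\dim\g_i/\h_i\ge4$. If all are of the first kind, we get
$\SU(2)^k/\Delta\SU(2)$, which is a round $S^3$ or a diagonal space. Otherwise $k=2$, one quotient is $S^4$ or
$\CP^2$, and we get type 6 or 10.

If there is no such ideal, then every $\h_i$ is proper and $\h$ contains every $[\h_i,\h_i]$. As the pair is
not a direct sum, each $\h_i$ has a nonzero center and the last term is positive. We get a circle bundle over
$S^2\times S^2$, $S^2\times\CP^2$ or $S^2\times S^2\times S^2$.

The torus $T_0$ is the fiber circle for those pairs that have the form $G/\ker\chi$ of
Section~\ref{Sec:Circle}, and it is trivial for the others. Round odd-dimensional spheres are circle bundles
in our sense. Taking products now gives the two lists.
\end{proof}

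\section{Spectral Rigidity in Dimension Seven}\label{Sec:Seven}

\subsection{Invariants of the First Four Types}

In types 1, 2 and 3 the weight $\nu$ is given, up to automorphisms, by nonnegative integers with greatest
common divisor one. We call them the {\bf charges}.
\[
\begin{array}{cllll}
\text{type}&\text{charges}&d&|\nu|^2&L\\ \hline
1&p_1,p_2,p_3&\prod(p_i+1)&\sum a_ip_i^2/8&\sum a_ip_i/4\\
2&p,r&(p+1)\binom{r+2}2&ap^2/8+br^2/24&ap/4+br/8\\
3&k,l&\frac12(k+1)(l+1)(k+l+2)&a(k^2+kl+l^2)/24&a(k+l)/8
\end{array}
\]
Thus a factor $S^2(a)$ with nonzero charge contributes at least $3a/8$ to $\ell_1$. If some charge is at least
two, then another is nonzero, $c\ge0$, and the table gives $\ell_1>\lambda_1(B)$. Consequently
\begin{equation}\label{Eq:Small}
\ell_1\le\lambda_1(B)\quad\Longrightarrow\quad\text{all charges are at most $1$, and }d\le8.
\end{equation}

In types 1--4 the series $\bZ$ is the product of the $\psi_s$ over the parameters $s$. By
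Lemma~\ref{Lem:Factor}, the sum $\Sigma$ of the parameters is a spectral invariant. So are the volume and the
constant scalar curvature, by the heat expansion, and hence so is $\delta=4(\Sigma-\mathrm{scal})$.

In type 1 the curvature form of the bundle is $\pm a_ip_i/4$ times the area form on the $i$-th sphere, which
has area $8\pi/a_i$. O'Neill's formula gives $\mathrm{scal}=\sum a_i-\frac1{2\kappa}\sum(a_ip_i/4)^2$. In
type 2 it shows that $M$ has smaller scalar curvature than $B$. Therefore
\begin{equation}\label{Eq:Delta}
\begin{gathered}
\delta=\frac{\sum a_i^2p_i^2}{8\kappa}\le\max\{a_i:p_i\ne0\}\quad\text{in type 1},\\
\delta>b\quad\text{in type 2},\qquad\delta=b/4\quad\text{in type 4}.
\end{gathered}
\end{equation}

We also need the second term of $Y$ in types 1 and 2. To a factor $S^2(a)$ of charge $p$ assign the {\bf gap}
$a(p+2)/2$ and the {\bf ratio} $(p+3)/(p+1)$. To a factor $\CP^2(b)$ of charge $r$ assign the gap $b(r+3)/8$
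and the ratio $2(r+4)/(r+1)$.

\begin{lemma}\label{Lem:Gap}
In type 1 or 2, suppose some charge is at least two. Then $Y=dq^{\ell_1}(1+\varrho q^g+\cdots)$, where $g$ is
the least gap and $\varrho$ is the sum of the ratios of the factors with gap $g$.
\end{lemma}

\begin{proof}
The representations in $Y_1$ have labels $N=p+1+2j$ for each sphere and $(r+1+j,1+j)$ for $\CP^2$, with
independent $j\ge0$. Passing from $j=0$ to $j=1$ adds the gap to $\Cas$ and multiplies the dimension by the
ratio. It remains to show $\ell_2-\ell_1>g$. We have $\ell_2-\ell_1\ge3|\nu|^2+L$. To the right side a sphere
contributes $a(3p^2+2p)/8$ and $\CP^2$ contributes $b(r^2+r)/8$. So a factor of charge at least two
contributes at least its gap, and another factor contributes a positive amount.
\end{proof}

\subsection{Types Five to Eleven}

\begin{proposition}\label{Prop:Late}
A normal space isospectral to a space of one of the types 5--11 is isometric to it.
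\end{proposition}

\begin{proof}
We first collect the data. In type 6,
\[
Z=\sum_{x>y\ge1}(x-y)\,\frac{xy(x^2-y^2)}{6}\,q^{a(x^2+y^2-5)/8+b((x-y)^2-1)/8}.
\]
Hence $Z-Z_{S^4(a)}=8q^{(5a+3b)/8}+\cdots$, and $\bZ$ agrees with $1+q^a$ through exponent $3a$. In types 5
and 6 the terms of $Z$ through exponent $a$ are those of
\begin{equation}\label{Eq:Initial}
1+5q^a+8q^h\qquad\text{for some }h\ge5a/8.
\end{equation}
In type 7 we have $\lambda_1\ge7a/16$, the value for the round sphere. In type 10 the branching law gives
$Z=1+8q^{3a/8}+\cdots$ and $\bZ=\omega_{a,b}$.

In type 11 the isotropy group contains $-1$, so only labels with $x-y$ odd occur. The nontrivial ones with
$\Cas<4a$ are $(3,2)$, $(4,1)$, $(4,3)$ and $(5,2)$. The first three restrict to $\SU(2)$ with irreducible
summands of dimensions $5$, $3+7$ and $5+9$, and the fourth lies in the tensor product of the first two. So
none has an invariant vector. The only label with $\Cas=4a$ is $(6,1)$, the fourth symmetric power of
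$\mathbb C^4$. Its invariants are spanned by the discriminant of a binary cubic, so $n_1=35$.

Together with \eqref{Eq:Split}--\eqref{Eq:Small} and Lemma~\ref{Lem:Large}, this gives the following table.
\[
\begin{array}{cllll}
\text{type}&n_1&\cS&\mu&\mu/\lambda_1\\ \hline
1\text{--}4&\le32&|\cS|\le3&&\\
5&5,8,13&\{a,4a\}&a&\le8/5\\
6&5,8,13&\text{begins with }a,3a&a&\le8/5\\
7&8,15,23&|\cS|\ge4&a&\le16/7\\
8&10,20&|\cS|\ge4&4a&\\
9&3,4,5,7,8,9,12&|\cS|\ge4&&\\
10&8&|\cS|\ge3&a&8/3\\
11&35&&4a&1
\end{array}
\]

\emph{Step 1: different types among 5--11.}
The table separates each of types 5, 8 and 11 from the rest, and type 10 from types 6 and 7. Types 6 and 7
differ in the multiplicity of $\mu$, which is at most $13$ in one and at least $15$ in the other.

A space of type 9 can share $n_1$ with type 6, 7 or 10 only if $n_1$ is $8$ or $5$. If $n_1=8$, then
$a=b=\lambda_1$ and $\bZ=1+q^{2a}+q^{3a}+\cdots$. Thus $\mu/\lambda_1=2$, which excludes type 10. Also
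$3\mu/2$ has odd multiplicity, which excludes types 6 and 7. If $n_1=5$, the other space has type 6 and both
have $a=\lambda_1$. But $Z-Z_{S^4(a)}$ has leading coefficient $3$, $4$ or $7$ in type 9, and $8$ in type 6.

\emph{Step 2: comparison with a space $M'$ of type 1--4.}
The table disposes of types 7, 8, 9 and 11. If $M$ has type 10, then $|\cS|=3$, so $M'$ has type 1 and its
least parameter is $a$. Then $\ell_1'=3a/8$ and $d'=4$. But $d'=4$ requires two nonzero charges, which gives
$\ell_1'>3a/8$.

Let $M$ have type 5 or 6. Then $\cS$ begins with $a,s$, where $s\ge3a$, so $M'$ is not of type 3. Let $B'$ be
the base of $M'$, or $M'$ itself in type 4. As $\lambda_1\ge5a/8$, none of $S^2(a/2)$, $\CP^2(a)$, $X(a)$ is a
factor of $B'$. By Lemma~\ref{Lem:Factor}, one factor is $S^2(a)$, and the others have first eigenvalue at
least $3s/8>a$. So $Z_{B'}=1+3q^a+\cdots$. In type 4 this contradicts \eqref{Eq:Initial}. In types 1 and 2 it
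shows that $Y'$ agrees with $q^a+4q^h$ through exponent $a$. Then $Y'$ has a coefficient $1$, or else $d'=5$.
The first is impossible, and so is the second because the charges are coprime.

\emph{Step 3: equal types.}
Except in type 9, $\mu$ determines $a$. The remaining parameter, if any, is then determined, since $Z$
strictly decreases with it for fixed $q\in(0,1)$.

In type 9 let $W,W'$ be the series of the three-dimensional factors, and suppose $a<a'$. Then
$W'-W=5q^a+\cdots$. Reducing modulo two, we see that one of $b,b'$ equals $a$ and the other is larger. For a
circle bundle over $S^2(b)$, the eigenvalues in $(0,b]$ are among $3b/8+c$, $b$ and $b+4c$, which occur $4$,
$3$ and $6$ times. So one factor has $3$, $7$ or $13$ eigenvalues in $(0,a]$, and the other has $0$ or $4$.
These counts cannot differ by $5$. Hence $a=a'$ and $W=W'$, which gives $b=b'$ by parity and then $c=c'$.
\end{proof}

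\subsection{Types One to Four}

\begin{lemma}\label{Lem:Base}
Isospectral spaces of the same type 1, 2 or 3 have isometric bases.
\end{lemma}

\begin{proof}
In type 3, $a=\mu$. In each of the other types, Lemma~\ref{Lem:Factor} leaves one case to exclude, with $a<b$.

In type 1 the parameters would be $(a/2,a/2,b)$ for $M$ and $(a,b/2,b/2)$ for $M'$. Then
$Y'-Y=3q^{a/2}+\cdots$, so a nontrivial representation of odd dimension with $\Cas\le a/2$ contributes to $Y$
or $Y'$. There is none for $M'$. For $M$ it must be the adjoint representation of one of the first two
factors, so the charges are $(1,0,0)$ or $(0,1,0)$, and $c=0$. Then $\ell_1=3a/16$, whereas
$\lambda_1(M')\ge\frac38\min(a,b/2)>3a/16$.

In type 2 we would have $B=S^2(b)\times\CP^2(a)$ and $B'=S^2(a)\times\CP^2(b)$. Then $3a/8$ is an eigenvalue
of multiplicity at least $8$, and it is less than $\lambda_1(B')$. So $\ell_1'\le3a/8$, and the charges of
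$M'$ are $(1,0)$ or $(0,1)$. That is, $M'$ is a product $S^3\times\CP^2(b)$ or $S^2(a)\times S^5$. The factor
$S^3$ has at most $4$ eigenvalues in $(0,a)$. The factor $S^5$, round or not, has at most $6$ in $(0,3b/8)$.
In both cases the multiplicity of $3a/8$ is too small.
\end{proof}

\begin{proposition}\label{Prop:Same}
Isospectral spaces of the same type 1, 2, 3 or 4 are isometric.
\end{proposition}

\begin{proof}
In type 4, $\Sigma$ and $\delta$ determine $a$ and $b$. In the other types the bases agree, so $Y=Y'$. The
volume determines $\kappa$, and the first term of $Y$ then determines $d$ and $L$. Since $c=\kappa-|\nu|^2$,
it suffices to recover the charges up to symmetries of the base.

\emph{Type 3.} Here $L$ gives $k+l$, and then $d$ gives $kl$. Complex conjugation interchanges $k$ and $l$.

\emph{Type 2.} The charges $(1,0)$, $(0,1)$, $(1,1)$ have $d=2,3,6$. All others have $d\ge9$ and $p\ge1$, and
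Lemma~\ref{Lem:Gap} applies to them. The ratio of the sphere is then at most $2$, and that of $\CP^2$ exceeds
$2$. So $g$ determines $p$ if $\varrho\le2$, and it determines $r$ if $\varrho>2$. The other charge is found
from $L$.

\emph{Type 1.} Put $x_i=a_ip_i$. From $L$, $\delta$ and $d$ we know
\begin{equation}\label{Eq:Three}
\sum x_i,\qquad\sum x_i^2,\qquad\prod(a_i+x_i).
\end{equation}
It is enough to find $i,j$ with $(a_i,p_i)=(a_j,p_j')$. Indeed, we may then renumber so that $x_3=x_3'$, and
the two sums show that $(x_1',x_2')$ is $(x_1,x_2)$ or $(x_2,x_1)$. In the latter case the product gives
$(a_1-a_2)(x_1-x_2)=0$, so the spaces are isometric in either case.

Suppose that all charges of one space are at most one, so that $d$ is $2$, $4$ or $8$. The only triples of
charges with these values of $d$ are the permutations of $(1,0,0)$, of $(1,1,0)$, and of $(1,1,1)$ or
$(3,1,0)$, respectively. In each case $p_i=p_i'$ for some $i$, as required.

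Otherwise Lemma~\ref{Lem:Gap} applies to both spaces. Let $I,I'$ be the sets of factors with gap $g$. If
$i\in I\cap I'$, then $p_i=p_i'$. If $I=\{i\}$ and $I'=\{j\}$, then $\varrho$ gives $p_i=p_j'$ and $g$ gives
$a_i=a_j$. Up to symmetry this leaves $I=\{1\}$, $I'=\{2,3\}$, which we now exclude.

In that case $\varrho>2$, so $p_1=0$. Scale so that $g=a_1=1$. The $i$-th gap is $a_i+x_i/2$, so we can write
\[
(a_i)=(1,\,1-u,\,1-w),\quad(x_i)=(0,\,2u+\xi,\,2w+\eta),\quad(x_i')=(\xi+\eta,\,2u,\,2w),
\]
with $0\le u,w<1$ and $\xi,\eta>0$. The last two invariants in \eqref{Eq:Three} give
\[
\xi\eta=2u\xi+2w\eta,\qquad\xi\eta=u(1+w)\xi+w(1+u)\eta.
\]
Subtracting, $u(1-w)\xi+w(1-u)\eta=0$. Thus $u=w=0$ and $\xi\eta=0$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:Different}
Up to isometry and scale, $M_1,M_2$ is the only isospectral pair of spaces of different types among 1--4.
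\end{proposition}

\begin{proof}
If a space of type 1 is isospectral to one of type 2 or 4 with parameters $a,b$, then its own parameters are
$(a/2,a/2,b)$ or $(a,b/2,b/2)$ by Lemma~\ref{Lem:Factor}.

\emph{Types 1 and 2.} By \eqref{Eq:Delta}, some $a_i>b$ has $p_i\ne0$. For either triple this implies that all
$a_j\ge b/2$, and also $\ell_1>3b/8$. So the first space has $\lambda_1>3b/8$, while $3b/8$ is an eigenvalue
of the second.

\emph{Types 2 and 4.} Let the second space be $S^2(a)\times X(b)$. The parameters of the first are $a,b$ in
some order. By \eqref{Eq:Delta}, the parameter of its factor $\CP^2$ is less than $b/4$, so it equals $a$.
Then $3a/8$ is an eigenvalue of the first space, while the second has $\lambda_1=a$.

\emph{Types 1 and 4.} Suppose the triple is $(a/2,a/2,b)$. As $a/2$ is an eigenvalue of $S^2(a)\times X(b)$,
we have $\lambda_1=5b/12\le a/2$ and $n_1=12$. The base contributes $0$ or $6$ to $n_1$. So $\ell_1=\lambda_1$
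and $d$ is $6$ or $3$, contrary to \eqref{Eq:Small}.

Suppose the triple is $(a,b/2,b/2)$. Then \eqref{Eq:Split} gives
\[
Y=Z_{S^2(a)}\big(6q^{5b/12}-3q^{b/2}+\cdots\big).
\]
So $\ell_1=5b/12$ and $d=6$. Since $Y$ has no negative coefficient, $a\le b/12$, and the second exponent of
$Y$ is $\ell_1+a$. As $\ell_2>2\ell_1>\ell_1+a$, this exponent belongs to $Y_1$, so the least gap is $a$. The
last two gaps are at least $b/2$, and therefore $p_1=0$. Now $d=6$ forces $p_2$ or $p_3$ to equal $2$, which
gives $\ell_1>b/2$, a contradiction.

\emph{Type 3 and another type.} Scale so that the space of type 3 has $a=16$. The only nontrivial
representations of $\SU(3)$ with $\Cas<6$ have dimension three. Hence this space has no eigenvalue in $(0,6)$
except possibly $\ell_1$, when $d=3$, with multiplicity $6$. An isospectral space of type 2 or 4 would have
$a=b=8$. It would then have the eigenvalue $3$ at least $8$ times, or the eigenvalue $10/3$ at least $12$
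times, which is impossible.

An isospectral space of type 1 has parameters $(4,4,8)$, so $4$ is an eigenvalue. Thus $d=3$ and $\ell_1=4$ in
the space of type 3, and this determines that space. By Proposition~\ref{Prop:Same} it has at most one partner
of type 1. Since $M_1$ has type 3 and $M_2$ has type 1, they form this pair.
\end{proof}

\section{Spectral Rigidity in Lower Dimensions}\label{Sec:Six}

The toral spaces depend on five parameters. Parity recovers two of them, and the heat invariants recover the
rest.

\begin{lemma}\label{Lem:Toral}
Isospectral toral spaces are isometric.
\end{lemma}

\begin{proof}
The weights $m$ and $-m$ contribute equally to $Z$, so $\bZ=\psi_a\psi_b$ determines $a$ and $b$ up to order.
Put $A=\diag(\alpha_1,\alpha_2)=\diag(a/8,b/8)$, and regard $C$ as a symmetric matrix. Let $\theta$ be a
centered Gaussian vector in $\mathbb R^2$ with covariance $2tC$. Then
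$\mathbb E\,e^{im\cdot\theta}=e^{-tC(m)}$, so for $q=e^{-t}$,
\[
Z=\mathbb E\,\big[K_{\alpha_1t}(\theta_1)K_{\alpha_2t}(\theta_2)\big],\qquad
K_s(u)=\sum_{N\ge1}Ne^{-s(N^2-1)}\frac{\sin Nu}{\sin u}.
\]
Let $f(u)=u/\sin u$. As $s\to0$ we have $K_s=O(s^{-3/2})$ everywhere. For $|u|\le1$, Poisson summation gives
$K_s(u)=\frac{\sqrt\pi}4s^{-3/2}e^sf(u)e^{-u^2/4s}$ with a uniformly exponentially small error. The event
$|\theta|>1$ also has exponentially small probability. Multiplying the law of $\theta$ by
$e^{-\theta\cdot A^{-1}\theta/4t}$ gives $\det(I+A^{-1}C)^{-1/2}$ times the law of a centered Gaussian $\xi$
with covariance $2t\Gamma$, where
\[
\Gamma=A-A(A+C)^{-1}A\ge0.
\]
(For singular $C$ this follows by continuity.) Hence, to all orders in $t$,
\[
Z\sim\frac{\pi\sqrt{\det(A-\Gamma)}}{16(\det A)^2}\,t^{-3}e^{t\tr A}\,E(t),\qquad
E(t)=\mathbb E\,\big[f(\xi_1)f(\xi_2)\mathbf 1_{|\xi|\le1}\big].
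\]
So the spectrum determines $\det(A-\Gamma)$ and the Taylor series of $\log E$.

Write $x=\Gamma_{11}$, $y=\Gamma_{22}$ and $z=\Gamma_{12}^2$. Averaging
$f=1+\frac{u^2}6+\frac{7u^4}{360}+\frac{31u^6}{15120}+\cdots$ term by term against a centered Gaussian of
variance $2s$ gives
\[
\phi(s)=1+\frac s3+\frac{7s^2}{30}+\frac{31s^3}{126}+\cdots,\qquad
\log\phi(s)=\frac s3+\frac{8s^2}{45}+\frac{512s^3}{2835}+\cdots,
\]
and averaging $f''$ gives $\phi'$. By Wick's formula,
$E=\phi(tx)\phi(ty)+2t^2z\,\phi'(tx)\phi'(ty)+O(t^4)$. It follows that
\[
\log E=\log\phi\big(t(x+y)\big)+\frac{2t^2}{45}(5z-8xy)+\frac{32t^3}{945}(x+y)(7z-16xy)+O(t^4).
\]
Thus $x+y$ is determined. If it is zero, then $\Gamma=0$. Otherwise $5z-8xy$ and $7z-16xy$ are determined, and
hence so are $z$ and $xy$. The value of $\det(A-\Gamma)$ now gives $\alpha_2x+\alpha_1y$. This determines
$(x,y)$ if $a\neq b$. If $a=b$, we know $(x,y)$ up to an interchange of the two factors.

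Finally, $C=A(A-\Gamma)^{-1}A-A$ is determined up to the sign of $C_{12}$. Right translation by a Weyl group
element in one factor changes this sign.
\end{proof}

\begin{proposition}\label{Prop:Six}
Isospectral normal spaces of dimension six are isometric.
\end{proposition}

\begin{proof}
\emph{Equal rank spaces.} For $S^6,\CP^3,P,R,F$ we have $n_1=7,15,5,10,16$. The products have
$n_1\in\{3,5,6,8,9,11\}$. If $n_1\in\{3,6,9,11\}$, both spaces have a factor $S^2(\lambda_1)$. We cancel it,
and the four-dimensional factors are distinguished by $n_1$ and $\bZ$. If $n_1=5$, the space is $P(a)$ or
$S^4(a)\times S^2(b)$ with $a=\lambda_1$. Then $Z-Z_{S^4(a)}$ begins with $10q^{3a/2}$ or $3q^b$, which
identifies it. If $n_1=8$, the space is $S^2(\lambda_1)\times S^4(\lambda_1)$, with $|\cS|\ge4$, or
$S^2(a)\times\CP^2(8\lambda_1/3)$, with $|\cS|\le2$. In the latter case $\bZ$ determines $a$.

\emph{Diagonal spaces.} Put $Z_{ij}=\sum_{N\ge2}N^2q^{(a_i+a_j)(N^2-1)/8}$. By the Clebsch--Gordan rule, $Z$
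is the sum of $1+Z_{12}+Z_{13}+Z_{23}$ and terms of exponent greater than $3(a_2+a_3)/8$. The first terms of
$Z-1$, $Z-1-Z_{12}$ and $Z-1-Z_{12}-Z_{13}$ successively determine $a_1+a_2$, $a_1+a_3$ and $a_2+a_3$. So
isospectral diagonal spaces are isometric.

Next, $\bZ$ is the sum of $q^{a_1\tau_i+a_2\tau_j+a_3\tau_k}$ over the triples of nonnegative integers with
$|i-j|\le k\le i+j$. If the parameters are $a,a,b$ in some order, symmetric terms cancel and
$\bZ=\omega_{2a,b}$. If they are distinct, then
$\bZ=\psi_{a_1+a_2}\psi_{a_1+a_3}(1+q^{a_2+a_3}+\cdots)$. In both cases $|\cS|\ge3$. Hence a diagonal space is
not isospectral to a toral space or to $S^2\times\CP^2$.

Since a diagonal space has $n_1\in\{4,8,12\}$, the only remaining candidate is $S^2(a)\times S^4(a)$, which
has $n_1=8$ and $\mu=2\lambda_1$. But a diagonal space with $n_1=8$ has $a_1<a_2=a_3$, and so
$\mu=2a_2>2\lambda_1$.

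\emph{Toral spaces.} By Lemma~\ref{Lem:Toral} it remains to compare a toral space with an equal rank space.
For the former, $Z=Z_{S^2(a)}Z_{S^2(b)}+2Y$, where each pair $\pm m\ne0$ contributes to $Y$ a series
\[
(|m_1|+1)(|m_2|+1)\,q^{\ell(m)}+\cdots,\qquad
\ell(m)=\frac{a(m_1^2+2|m_1|)+b(m_2^2+2|m_2|)}8+C(m).
\]
The minimum of $\ell$ is attained only at primitive $m$, so the leading coefficient of $Y$ is even.

The equal rank space must have $|\cS|\le2$. The unit $S^6$ has $\bZ=1+q^6+q^{14}+q^{24}+\cdots$, so its set
contains $6,14,18$. By Lemmas~\ref{Lem:Factor} and \ref{Lem:Large}, up to interchanging $a$ and $b$, four
candidates remain.
\begin{itemize}
\item $F(2a)$, with $b=a$. This does not have the eigenvalue $a$.
\item $P(a)$, with $b=4a$. Then $Y=q^a+\cdots$ has odd leading coefficient.
\item $S^2(a)\times S^2(b/2)\times S^2(b/2)$. Then $Y=3q^{b/2}+\cdots$ has odd leading coefficient.
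\item $S^2(a)\times\CP^2(b)$. Then $Y=4q^{3b/8}+\cdots$. As $\ell(m)>3b/8$ when $m_1m_2\ne0$, both $(1,0)$ and
$(0,1)$ contribute to this term. Hence $C_{22}=0$, and so $C_{12}=0$. The toral space is then the product of a
circle bundle over $S^2(a)$ and a round $S^3$ of scalar curvature $3b/4$. Its scalar curvature is less than
$a+3b/4$, which is that of $S^2(a)\times\CP^2(b)$.
\end{itemize}
None of these is isospectral to the toral space.
\end{proof}

We can now assemble the results.

\begin{theorem}\label{Thm:Main}
Consider simply-connected normal homogeneous spaces of dimension $n$.
\begin{enumerate}
\item If $n\le6$, any two isospectral ones are isometric.
\item If $n=7$, then $M_1,M_2$ is the only isospectral, non-isometric pair, up to isometry and common
rescaling. Its members are neither locally isometric nor homotopy equivalent.
\item If $n\ge8$, there are uncountably many isospectral pairs, distinct up to isometry and common rescaling,
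whose members are neither locally isometric nor homotopy equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
The existence statements are Proposition~\ref{Prop:Examples}. Uniqueness in dimension seven follows from
Propositions~\ref{Prop:List}, \ref{Prop:Late}, \ref{Prop:Same} and \ref{Prop:Different}, and dimension six is
Proposition~\ref{Prop:Six}.

Let $M,M'$ be isospectral normal spaces of dimension $2\le n\le5$. Choose a round sphere $S^{7-n}$ for which
$\lambda_1(S^{7-n})/\lambda_1(M)$ is irrational. Then $M\times S^{7-n}$ and $M'\times S^{7-n}$ are isospectral
normal spaces of dimension seven. They are not a rescaling of $M_1,M_2$, whose eigenvalues are integers, so
they are isometric. By the uniqueness of the de Rham decomposition, $M$ and $M'$ are isometric.
\end{proof}

\begin{remark}
We close with two comments.
\begin{enumerate}
\item In the notation of Section~\ref{Sec:Seven}, $M_1$ has $a=16$, charges $(1,0)$ and $c=4/3$, while $M_2$
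has parameters $(4,4,8)$, charges $(1,1,1)$ and $c=0$. Computing from either description gives
$Z=1+6q^4+16q^6+12q^8+92q^{12}+\cdots$.
\item If both spaces are required to be quotients of one simple group, as in \cite{Sutton}, then
Section~\ref{Sec:Seven}, Theorem~\ref{Thm:Main} and \cite{AYY} place the least dimension between $8$ and $26$.
We do not determine it. Nor do we treat invariant metrics that are not normal.
\end{enumerate}
\end{remark}

\end{document}
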